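# CONVERGENCE RATES FOR POSTERIOR DISTRIBUTIONS WITH ONE PRIOR FOR ALL SAMPLE SIZES

Claude

*Autonomous unpublished manuscript*

Suppose that each of countably many models can be estimated at the parametric Hellinger rate with exponential deviations. We construct one prior, independent of the sample size $n$, whose posterior satisfies an oracle inequality with no logarithmic loss, for every $n$ and every true density. No compactness, entropy, likelihood ratio or prior mass condition is needed. The prior is carried by the closure of the union of the models. Sieve priors, which are carried by the union itself, can attain the same bound with an extra term $(\log\log n)/n$, and in general none of them avoids this term.

## 1. Introduction

General theorems on posterior convergence rates go back to Ghosal, Ghosh and van der Vaart (2000) and Shen and Wasserman (2001). Huang (2004) obtained adaptive rates for sieve priors that do not depend on $n$. Theorem 1 of that paper assumes a local entropy bound in the sup norm of log densities, a comparison between divergences, and two conditions on how the prior spreads its mass. Ghosal, Lember and van der Vaart (2008) treated more general hierarchical priors. Han (2021) proved nonasymptotic oracle inequalities under local Gaussianity, local entropy and prior mass conditions, with model weights that may depend on $n$. Fixed priors with exact rates are known for particular smoothness scales; see, for example, Gao and Zhou (2016).

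Procedures other than the posterior need much less. Examples are the T-estimators of Birgé (2006) and the pseudo-posteriors of Baraud and Birgé (2020). We show that the ordinary posterior of a single prior can be as good. Our only hypothesis is that good estimators exist, which is also necessary. The prior is obtained by an existence argument, and we make no claim about computing it.

The setup is as follows. Let $\mu$ be a $\sigma$-finite measure on a countably generated space $(\mathcal S,\mathcal B)$, and let $X_1,X_2,\dots$ be i.i.d. with density $f_o$. Write

$$h^2(f,g)=\int(\sqrt f-\sqrt g)^2d\mu,\qquad D(f\|g)=\int f\log\frac fg\,d\mu,\qquad V(f\|g)=\int f\Big(\log\frac fg\Big)^2d\mu,$$

and recall that $h^2\le D$. Under $h$ the densities form a complete separable metric space. We fix a jointly measurable version of $(g,x)\mapsto g(x)$.

The models $\mathcal F_j$, indexed by a countable set $J$, are nonempty sets of densities. Their union is $\mathcal F$, with closure $\overline{\mathcal F}$. A *sieve prior* is a mixture $\sum_ja_j\tilde\pi_j$ with $\tilde\pi_j$ carried by $\mathcal F_j$. The posterior of a prior $\tilde\pi$ given $X_1,\dots,X_n$ is denoted by $\tilde\pi_n$.

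The difficulty is that every sample size asks for a fixed share of the prior mass, placed at its own scale. Dividing the mass among the scales costs $\log\log n$. We reuse the mass instead, by taking the prior to be the law of the limit of a Markov chain that moves at finer and finer scales. Moving mass between scales is the idea behind the doubling measures of Vol'berg and Konyagin (1988). Here a move at one scale can spoil the posterior at all the others, so the moves must be chosen simultaneously. We do this with the variational principle of Ekeland (1974), which requires no compactness. The resulting first-order condition resembles that of the reverse information projection of Li (1999).

Density estimation is treated in Section 2 and regression in Section 3. Section 4 contains the proofs.

## 2. Density estimation

### 2.1. Theorems

**Assumption 1.** *There are $\kappa\in(0,1]$ and $m_j\ge1$ such that, for every $j$ and $n$, some estimator $\hat f_{j,n}$ based on $n$ observations satisfies*

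$$E_f\exp\{\kappa nh^2(f,\hat f_{j,n})\}\le e^{m_j}\qquad\text{for all }f\in\mathcal F_j.$$

The following sufficient condition is due in substance to Le Cam (1973) and Birgé (2006).

**Lemma 1.** *Let $m_j\ge1$, and suppose that every ball of the metric space $(\mathcal F_j,h)$ is covered by at most $e^{m_j}$ balls of half its radius. Then Assumption 1 holds with a universal $\kappa$, in the stronger form*

$$E_f\exp\{\kappa nh^2(f,\hat f_{j,n})\}\le\exp\{m_j+nh^2(f,\mathcal F_j)\}\qquad\text{for every density }f.\tag{1}$$

Choose $C_j\ge0$ with $\sum_je^{-C_j}\le1$, and put

$$\eta_j=m_j+C_j,\qquad \varepsilon_n^2(f_o)=\inf_{j\in J}\Big\{\inf_{f\in\mathcal F_j}D(f_o\|f)+\frac{\eta_j}n\Big\}.$$

We measure the concentration of the posterior around $f$ by

$$G_n(f)=\int\exp\{cnh^2(f,g)\}\,d\tilde\pi_n(g).$$

Throughout, $c$ is a small positive constant and $K$ a large one. Both depend only on $\kappa$, and $K$ may change from line to line. Each statement about a posterior includes the claim that it is almost surely well defined.

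**Theorem 1.** *Under Assumption 1 there is a prior $\tilde\pi$ on $\overline{\mathcal F}$ such that the following hold for every $n\ge1$.*

(i) *$E_fG_n(f)\le Ke^{\eta_j}$ for all $j$ and all $f\in\mathcal F_j$.*

(ii) *For every density $f_o$ with $\varepsilon_n(f_o)<\infty$,*

$$E_{f_o}\log G_n(f_o)\le Kn\varepsilon_n^2(f_o)\qquad\text{and}\qquad E_{f_o}\int h^2(f_o,g)\,d\tilde\pi_n(g)\le K\varepsilon_n^2(f_o).$$

(iii) *If $\max(D(f_o\|f),V(f_o\|f))+\eta_j/n\le\varepsilon^2$ for some $f\in\mathcal F_j$, then*

$$\tilde\pi_n\{g:h(f_o,g)>K\varepsilon\}\le e^{-n\varepsilon^2}$$

*outside an event of probability at most $K/(n\varepsilon^2)$.*

Note:

1. Since $h(f,g)\le\|\log f-\log g\|_\infty$, Assumption 1 of Huang (2004) implies the hypothesis of Lemma 1. If $m'_j$, $A_j$ and $\eta'_j$ are the constants of that paper, one can take $m_j=\max\{1,m'_j\log(A_j/0.0056)\}$, and then $m_j+2C_j\le\eta'_j$. Part (iii) thus gives the conclusion of Huang's Theorem 1, for our prior, without Assumptions 3–5 of that paper.

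2. Part (i) implies Assumption 1 with $\eta_j$ in place of $m_j$ and a smaller $\kappa$. Indeed, let $\hat f$ minimize $G_n$ within a factor 2 over a countable dense set. The triangle and Cauchy–Schwarz inequalities give $\exp\{cnh^2(f,\hat f)/4\}\le\sqrt2\,G_n(f)$, and Jensen's inequality absorbs the constants.

For a sieve prior given in advance, Assumption 1 can also replace the entropy condition.

**Proposition 1.** *Suppose that Assumption 1 holds and that a sieve prior satisfies*

$$\sum_ja_je^{\eta_j}\le B,\qquad \tilde\pi\{g:\max(D(f_o\|g),V(f_o\|g))\le\varepsilon^2\}\ge Be^{-n\varepsilon^2}.$$

*Then the conclusion of Theorem 1(iii) holds for this prior.*

This contains Huang's Theorem 1. The weights there satisfy the first condition by Note 1. Displays (28) and (29) there give the second, with $\varepsilon$ a constant multiple of the stated rate.

The next theorem determines what sieve priors can achieve. Let $e_1,e_2,\dots$ be the Rademacher functions on $[0,1]$.

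**Theorem 2.** (i) *Under Assumption 1 there is a sieve prior, independent of $n$ and with weights $a_j\propto e^{-2\eta_j}$, for which Theorem 1 holds with $\eta_j$ replaced by $\eta_j+\log\log(3n)$.*

(ii) *Let $\mu$ be Lebesgue measure on $[0,1]$ and $\mathcal F_j=\{\prod_{i\le j}(1+\theta_ie_i):|\theta_i|\le1/2\}$, $j\ge1$. If a prior has $\tilde\pi(\mathcal F_j)>0$, then*

$$\liminf_{n\to\infty}\ \inf_{f\in\mathcal F_{j+1}}E_f\,\tilde\pi_n\Big\{g:h^2(f,g)\le\frac{\log\log n}{100\,n}\Big\}=0.$$

The models in (ii) satisfy even Huang's entropy condition, because on each of them all the relevant metrics are equivalent to the Euclidean one. For these models every sieve prior pays the iterated logarithm, and the prior of Theorem 1 must give $\mathcal F$ mass zero. This is a form of the conflict between consistent model selection and optimal estimation found by Yang (2005). Van der Pas and Grünwald (2018) obtained the rate $(\log\log n)/n$ for the switch criterion on two nested exponential families.

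Priors on $\overline{\mathcal F}$ cannot in general have Hellinger distance in place of $D$ as the approximation error; see the introduction of Baraud and Birgé (2020). A prior that leaves the models can. Let $\{x_*\}$ be a $\mu$-null set, with $x_*$ adjoined to $\mathcal S$ if necessary.

**Theorem 3.** *Suppose that (1) holds for all $j$ and $n$. There is a prior on the distributions $(1-s)g\mu+s\delta_{x_*}$, where $g$ is a density and $0\le s\le1$, such that for every $n$ and every density $f_o$,*

$$\log E_{f_o}G_n(f_o)\le K\inf_j\{nh^2(f_o,\mathcal F_j)+\eta_j\}.$$

Here Bayes' formula and $h$ refer to the dominating measure $\mu+\delta_{x_*}$. We do not know whether the atom can always be avoided.

### 2.2. Example: Haar basis

For $j\ge0$, let $\mathcal F_j$ consist of all densities that are constant on the dyadic intervals of length $2^{-j}$. Their square roots lie in a Euclidean space of dimension $2^j$, so Lemma 1 applies with $m_j=2^j\log5$. Take $C_j=j+1$.

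Suppose that $\|\log f_o\|_\infty\le M_0$. Let $\Delta_j$ be the Haar projection of $\log f_o$ at this resolution, minus $\log f_o$. Condition (12) of Huang (2004) gives $\|\Delta_j\|_2\le H_02^{-j\alpha}$. The density $f\propto f_oe^{\Delta_j}$ belongs to $\mathcal F_j$, and

$$D(f_o\|f)\le E_{f_o}(e^{\Delta_j}-1-\Delta_j)\le\tfrac12e^{3M_0}H_0^22^{-2j\alpha}.$$

The priors of Theorems 1 and 2 therefore give the rate $n^{-\alpha/(1+2\alpha)}$, without the factor $(\log n)^{1/2}$ in Huang's Lemma 3. The prior of Theorem 1 also has squared error at most $K2^j/n$ on all of $\mathcal F_j$, for every $j$ and $n$.

### 2.3. Example: Gaussian graphical models

For a graph $j$ with $p$ vertices and $|j|$ edges, let $\mathcal F_j$ consist of all centered normal densities on $\mathbb R^p$ whose precision matrix vanishes at the nonedges. No bounds are placed on the eigenvalues, so these models are not totally bounded.

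The sets $\{f>g\}$, for $f,g\in\mathcal F_j$, form a class of VC dimension at most $p+|j|+1$. Let $Z$ be the largest difference between empirical and true probability on this class. The minimum distance estimator has $L_1$ error at most $4Z+3/n$. Moreover, $EZ\le K\sqrt{(p+|j|)/n}$ and $P(Z>EZ+x)\le e^{-2nx^2}$ [Devroye and Lugosi (2001), Chapters 2–6].

Let $f,g$ have covariances $\Sigma_1,\Sigma_2$, and let $\lambda$ be the vector of eigenvalues of $\Sigma_1^{-1}\Sigma_2-I$. Theorem 1.1 of Devroye, Mehrabian and Reddad (2018) gives $\|f-g\|_1\ge\min(1,|\lambda|)/50$. Also $h^2(f,g)\le D(g\|f)\le|\lambda|^2$ when $|\lambda|\le1/2$. Hence $h(f,g)\le K\|f-g\|_1$, and Assumption 1 holds with $m_j=p+|j|$ and a universal $\kappa$.

Take $C_j=1+2|j|\log p$. Theorem 1 gives one prior with expected posterior squared error at most $K(p+|j|\log p)/n$, for every $n$, every graph and every density in $\mathcal F_j$.

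## 3. Regression

Let $Y_i=f_o(X_i)+\xi_i$, where $X_i\sim\mu_X$ and the independent errors are $N(0,\sigma^2)$. Now the $\mathcal F_j$ are sets of regression functions bounded by $M$, and $\|\cdot\|_2$ is the norm of $L_2(\mu_X)$. The prior may depend on $\mu_X$ and $\sigma$.

**Theorem 4.** *Let $m_j\ge1$, and suppose that every ball of $(\mathcal F_j,\|\cdot\|_2)$ is covered by at most $e^{m_j}$ balls of half its radius. There is a prior on the $L_2$ closure of $\mathcal F$ such that, for all $n$ and all $f_o$ bounded by $M$,*

$$E_{f_o}\int\|g-f_o\|_2^2\,d\tilde\pi_n(g)\le K'\inf_j\Big\{\inf_{f\in\mathcal F_j}\|f-f_o\|_2^2+\frac{\sigma^2\eta_j}n\Big\},$$

*where $K'$ depends only on $M/\sigma$.*

The hypothesis is weaker than the entropy condition in Huang's Theorem 2. It holds with $m_j=d\log5$ for any subset of any $d$-dimensional linear space, whatever the basis.

## 4. Proofs

### 4.1. Proof of Theorem 1

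We use two lemmas, proved in Sections 4.1.1 and 4.1.2. The first combines the estimators of the separate models.

**Lemma 2.** *Under Assumption 1 there are estimators $\hat f_n$ and a constant $\kappa_1\in(0,1]$, depending only on $\kappa$, such that*

$$E_f\exp\{\kappa_1nh^2(f,\hat f_n)\}\le\exp\{\eta_j+nh^2(f,\mathcal F_j)\}$$

*for all $n$, $j$ and $f\in\mathcal F_j$. Under (1), this holds for every density $f$.*

The second chooses the transition probabilities of a Markov chain. Let $\mathcal A$ be countable, let $W:\mathcal A\to(0,\infty)$, and put $\|v\|=\sum_aW(a)|v(a)|$. Let $P_0$ be a substochastic matrix with $P_0W\le\frac34W$, and let $v_0$ be a probability on $\mathcal A$ with $\|v_0\|<\infty$. For each $r$ in a countable set, suppose that we are given:

- a $\sigma$-finite measure space, with countably many functions $\phi_f\ge0$ on it satisfying $\|\phi_f\|_1\le1$;
- functions $q_{a,r}\ge0$, $a\in\mathcal A$, on the same space;
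- a state $\Gamma(a,r,f)\in\mathcal A$ whenever $\|q_{a,r}\phi_f\|_1>0$;
- numbers $W_r>0$ and $\gamma_r\in(0,1]$.

**Lemma 3.** *Suppose that $W(\Gamma(a,r,f))\le W_r$, that $W(a)\le W_r$ whenever $\|q_{a,r}\|_1>0$, and that*

$$\sum_r\frac{W_r}{\gamma_r}\|q_{a,r}\|_1\le\frac{W(a)}{80}\qquad\text{for all }a.\tag{2}$$

*Then there are numbers $\theta(a,r,f)\ge0$, zero where $\Gamma$ is undefined, with $\sum_{r,f}\theta(a,r,f)\le1/80$ and with the following properties.*

*Consider the chain, started from $v_0$, that makes an "$r$-jump" from $a$ to $\Gamma(a,r,f)$ with probability $\theta(a,r,f)$ and otherwise follows $P_0$. Its transition matrix satisfies $PW\le\frac45W$, so its expected numbers of visits $v(a)$ satisfy $\|v\|\le5\|v_0\|$. With*

$$Q_r=\sum_av(a)q_{a,r},\qquad S_r=\sum_{a,f}v(a)\theta(a,r,f)\phi_f,$$

*we have*

$$\int\phi_f\,\mathbb 1\{S_r<\gamma_rQ_r/2\}\le6\gamma_r\qquad\text{for all }r\text{ and }f.\tag{3}$$

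In the application, $Q_r$ bounds the numerator of a posterior probability from above, and $S_r$ is used to bound its denominator from below.

*Step 1: Notation.* For $f\in\mathcal F$ let $\eta(f)=\min\{\eta_j:f\in\mathcal F_j\}$. Let $\mathcal D\subset\mathcal F$ be countable and contain a dense subset of each $\mathcal F_j$. Put $\mathcal D_t=\{f\in\mathcal D:\eta(f)\le t\}$ and $\rho=(\kappa_1/50)^{1/2}h$.

For $k\ge0$, let $\mathcal Y_k$ be the disjoint union of the spaces $\mathcal S^n$, $4^k\le n<5\cdot4^k$. Let $\nu_k$ be the average of the corresponding measures $\mu^n$. For $y\in\mathcal Y_k$ define

$$p_g(y)=\prod_ig(y_i),\qquad d(g,y)=2^k\rho\big(g,\hat f_{4^k}(y_1,\dots,y_{4^k})\big).$$

The usual Hellinger bound for product measures gives

$$\|p_g\|_1\le1,\qquad\|p_f-p_g\|_1\le K2^k\rho(f,g).\tag{4}$$

Lemma 2, with Jensen's and Markov's inequalities, gives

$$\int p_g\,\mathbb 1\{d(g,\cdot)\ge\sqrt t\}\,d\nu_k\le2^{\eta(g)-50t}\qquad(g\in\mathcal F).\tag{5}$$

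The indices $r$ are the pairs of integers $(k,t)$ with $k\ge0$ and $t\ge t_0$. The constant $t_0\ge4$ is chosen below and depends only on $\kappa$. Our aim is a prior for which

$$\int p_f(y)\,\tilde\pi\{g:2\sqrt t\le d(g,y)\le3\sqrt t\mid y\}\,d\nu_k(y)\le8\cdot2^{-t}\qquad\text{whenever }\eta(f)\le t.\tag{6}$$

Let $\chi_0(x)=\min\{1,(2-x)_+\}$ and $\chi_1(x)=\min\{1,(x-1)_+,(4-x)_+\}$. For given $r$, define functions on $\mathcal Y_k$ by

$$\phi_g=p_g\,\chi_0\big(d(g,\cdot)/\sqrt t\big),\qquad\psi_g=p_g\,\chi_1\big(d(g,\cdot)/\sqrt t\big).$$

By (4) and (5),

$$\|\phi_f-\phi_g\|_1+\|\psi_f-\psi_g\|_1\le K2^k\rho(f,g),\qquad\|\psi_g\|_1\le2^{\eta(g)-50t},\tag{7}$$

where the second bound is for $g\in\mathcal F$.

*Step 2: States and default steps.* For $f\in\mathcal D$ and $u\in\mathbb Z$, let

$$s_u(f)=\min\{s\in\{1,2,\dots\}:\rho(f,\mathcal D_s)<2^{-u-s}\}.$$

This is nondecreasing in $u$, and it is at most $t$ if $f\in\mathcal D_t$.

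A state is a triple $a=(u,f,g)\in\mathbb Z\times\mathcal D\times\mathcal D$ such that

$$\rho(f,g)\le2^{1-N(a)},\qquad\text{where }N(a)=u+s_u(f).\tag{8}$$

We call $N(a)$ the *level* and $f_a=f$ the *position*. The third coordinate records the previous position. Put $W(a)=2^{-N(a)/2}$.

Fix $f^*\in\mathcal D_{s_u(f)}$ with $\rho(f,f^*)<2^{-N(a)}$. The matrix $P_0$ sends $a$ to $(u+1,f,f)$ with probability $2^{s_u(f)-s_{u+1}(f)}$, and to $(u+1,f^*,f)$ otherwise.

We have $s_{u+1}(f^*)=s_u(f)$. Indeed, if $s<s_u(f)$ and $\rho(f^*,\mathcal D_s)<2^{-u-1-s}$, then $\rho(f,\mathcal D_s)<2^{-u-s}$, a contradiction. Consequently both successors satisfy (8) and have level at least $N(a)+1$. Thus $P_0W\le\frac34W$. Also, each successor $b$ satisfies

$$P_0(a,b)\le2^{s_u(f)-s_{u+1}(f_b)}.\tag{9}$$

*Step 3: Jumps.* For $r=(k,t)$ put $l=k+20t$, $\gamma_r=2^{-t}$ and $W_r=2^{(3t-k)/2}$. Use the family $\{\phi_{f'}:f'\in\mathcal D_t\}$. For $a=(u,f,g)$ define $\Gamma(a,r,f')=(k-3t,f',f)$ and

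$$2^{-6t}q_{a,r}=\begin{cases}|\phi_f-\phi_g|+|\psi_f-\psi_g|,&N(a)\ge l,\\[3pt] \sum_bP_0(a,b)\,\psi_{f_b}\,\mathbb 1\{N(b)\ge l,\ \rho(f_b,\mathcal D_t)<2^{t-k}\},&N(a)<l.\end{cases}$$

We check the hypotheses of Lemma 3. Suppose that a successor $b$ contributes in the second case. Then $u\ge k-2t$. For otherwise $2^{t-k}\le2^{-(u+1)-t}$, which gives $s_{u+1}(f_b)\le t$ and $N(b)\le k-t<l$.

In both cases, therefore, $q_{a,r}\ne0$ implies

$$k-3t\le N(\Gamma(a,r,f'))\le k-2t<N(a).\tag{10}$$

So jumps lower the level, and the two conditions on $W_r$ hold.

If $q_{a,r}(y)\phi_{f'}(y)>0$, then $d(f',y)<2\sqrt t$, and some density $g'$ within $2^{1-N(a)}$ of $f$ has $d(g',y)<4\sqrt t$. Hence

$$\rho(f,f')\le2^{2t-k}+6\sqrt t\,2^{-k}\le2^{1+2t-k}.$$

By (10), $\Gamma(a,r,f')$ satisfies (8) and is a state.

Next we claim that

$$\|q_{a,r}\|_1\le K2^{6t}\min\{2^{k-N(a)},2^{-20t}\}.\tag{11}$$

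If $N(a)\ge l$, this follows from (7) and (8). If $N(a)<l$, take a contributing $b$ and put $s'=s_{u+1}(f_b)$. Then $\rho(f_b,\mathcal D_{s'})<2^{-l}$, so (7) gives $\|\psi_{f_b}\|_1\le2^{s'-50t}+K2^{-20t}$. Moreover, $s_u(f)=N(a)-u<22t$. By (9),

$$P_0(a,b)\|\psi_{f_b}\|_1\le2^{-28t}+K2^{-20t}.$$

There are at most two successors, so (11) follows.

Sum (11) over $k$, splitting the sum at $k=N(a)-20t$. This gives

$$\sum_r\frac{W_r}{\gamma_r}\|q_{a,r}\|_1\le K\sum_{t\ge t_0}2^{17t/2}\,2^{-10t}\,W(a).$$

Thus (2) holds once $t_0$ is large enough.

*Step 4: The prior.* Let $v_0$ be carried by the states $(-\lceil\eta(f)\rceil,f,f)$, $f\in\mathcal D$, all of which have level at most 0. Give each of them positive mass, with $\|v_0\|<\infty$. Let $N_i$ and $f_i$ be the level and position at time $i$ of the chain supplied by Lemma 3.

Since $E\sum_i2^{-N_i/2}<\infty$, almost surely $N_i\to\infty$. By (8), $f_i$ converges almost surely to some $f_\infty\in\overline{\mathcal F}$. Define $\tilde\pi$ to be the law of $f_\infty$.

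The chain has positive probability of keeping any given position $f\in\mathcal D$ up to an arbitrarily high level $N$. From then on, the expected sum of $2^{-N_i/2}$ is at most $5\cdot2^{-N/2}$. Hence the support of $\tilde\pi$ contains $\mathcal F$. The set where the marginal density of the sample vanishes is null under $\tilde\pi$-almost every $g$. By continuity it is null under every $f\in\mathcal F$, so the posterior is well defined.

*Step 5: Proof of (6).* Fix $r=(k,t)$. By (7), $\phi_{f_i}\to\phi_{f_\infty}$ and $\psi_{f_i}\to\psi_{f_\infty}$ in $L_1$, which justifies the telescoping below. Inequalities between functions hold $\nu_k$-almost everywhere.

For the numerator, let $i^*$ be the last time with $N_{i^*}<l$. The next step raises the level, so by (10) it is a default step. Furthermore,

$$\psi_{f_\infty}\le\psi_{f_{i^*+1}}+\sum_{i:N_i\ge l}|\psi_{f_i}-\psi_{f_{i-1}}|.$$

Let $\eta(f)\le t$ and $A=\{y:d(f,y)\le\sqrt t\}$. On $A$, the function $\psi_g$ vanishes unless $\rho(g,\mathcal D_t)\le5\sqrt t\,2^{-k}<2^{t-k}$. Taking expectations over the chain gives

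$$\int\psi_g\,d\tilde\pi(g)\le2^{-6t}Q_r\qquad\text{on }A.\tag{12}$$

For the denominator, let $B_i$ be the event that:

- the step arriving at time $i$ is an $r$-jump;
- the chain then takes default steps that keep its position until the level is at least $l$;
- the level stays at least $l$ forever after.

The $B_i$ are disjoint, because on $B_i$ the last $r$-jump arrives at time $i$.

Condition on the jump and its destination. The second requirement involves at most $23t$ steps, and the probabilities under $P_0$ telescope. So it has probability at least $(79/80)^{23t}2^{-t}\ge2^{-2t}$. The third has probability at least $1-2^{-1/2}>1/4$, by the maximal inequality for the supermartingale $2^{-N_i/2}$.

On $B_i$ we have

$$\phi_{f_\infty}\ge\phi_{f_i}-\sum_{i':N_{i'}\ge l}|\phi_{f_{i'}}-\phi_{f_{i'-1}}|.$$

Taking expectations on $B_i$ and summing over $i$ yields

$$\int p_g\,d\tilde\pi(g)\ge2^{-3t}S_r-2^{-6t}Q_r.\tag{13}$$

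On $A\cap\{S_r\ge2^{-t-1}Q_r\}$, the right side of (13) is at least $2^{-5t}Q_r$. By (12), the posterior probability in (6) is at most $2^{-t}$ there.

By (7), inequality (3) extends from $\mathcal D_t$ to $f$. Since $\phi_f=p_f$ on $A$, the rest of $A$ has $p_f$-measure at most $6\cdot2^{-t}$. By (5), the complement of $A$ has $p_f$-measure at most $2^{-t}$. This proves (6).

*Step 6: Individual sample sizes.* Let $f\in\mathcal F_j$, and let $T\ge\max(t_0,\eta_j)$ be an integer. The intervals $[2\sqrt t,3\sqrt t]$, $t\ge T$, cover $[2\sqrt T,\infty)$. So (5) and (6) give

$$\int p_f(y)\,\tilde\pi\{g:4^k\rho^2(f,g)>9T\mid y\}\,d\nu_k(y)\le17\cdot2^{-T}.$$

Put $c_1=\kappa_1/900$ and $H(g)=\exp\{c_14^kh^2(f,g)\}$. Since $e^{1/2}<2$, summing this tail bound gives

$$\int p_f(y)\int H(g)\,d\tilde\pi(g\mid y)\,d\nu_k(y)\le Ke^{\eta_j}.\tag{14}$$

This is an average over sample sizes. To pass to a single $n\in[4^k,4^{k+1})$, we show that posterior mass cannot disappear too quickly.

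Condition on $X_1,\dots,X_n$. Let $L_g$ be the likelihood ratio of $g$ to $f$ on the next $i$ observations, and let $\bar L=\int L_g\,d\tilde\pi_n$. Then $d\tilde\pi_{n+i}/d\tilde\pi_n=L_g/\bar L$ and $E\bar L\le1$. By the Cauchy–Schwarz inequality,

$$E(L_g/\bar L)\ge(E\sqrt{L_g})^2=(1-x)^i,\qquad x=1-\big(1-h^2(f,g)/2\big)^2\le h^2(f,g).$$

Now average over $0\le i<4^k$, using $m^{-1}\sum_{i<m}(1-x)^i\ge(1+mx)^{-1}$. With (14) this gives

$$E_f\int\frac{H(g)}{1+4^kh^2(f,g)}\,d\tilde\pi_n(g)\le4Ke^{\eta_j}.$$

The integrand is at least $(c_1/2)\exp\{c_1nh^2(f,g)/8\}$. This proves (i) for every $c\le c_1/8$.

For (ii), take $c\le c_1/16$ and let $Z=\log\int e^{2cnh^2(f,g)}d\tilde\pi_n(g)$. The entropy inequality gives

$$E_{f_o}Z\le nD(f_o\|f)+\log E_fe^Z\le nD(f_o\|f)+K\eta_j.$$

Also $\log G_n(f_o)\le Z+2cnD(f_o\|f)$. Taking the infimum over $f$ and $j$ proves the first bound, and Jensen's inequality gives the second.

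For (iii), Chebyshev's inequality shows that $\prod_i(f_o/f)(X_i)\le e^{2n\varepsilon^2}$ outside probability $1/(n\varepsilon^2)$. By (i), the part of this event on which $G_n(f)>e^{4n\varepsilon^2}$ has $P_{f_o}$-probability at most $Ke^{-n\varepsilon^2}$. On the remaining part,

$$\tilde\pi_n\{g:ch^2(f,g)>5\varepsilon^2\}\le e^{-n\varepsilon^2}.$$

Since $h(f_o,f)\le\varepsilon$, (iii) follows. □

#### 4.1.1. Proof of Lemma 3

Introduce auxiliary weights $w_r(f)\ge0$ with finite norm $\|w\|=\sum_{r,f}W_r|w_r(f)|$. For such a $w$ and any $v\ge0$ of finite norm, put

$$M_r=\sum_fw_r(f)\phi_f,\qquad Q_r=\sum_av(a)q_{a,r},$$

$$\theta(a,r,f)=w_r(f)\int\frac{q_{a,r}\,\phi_f\,Q_r}{(Q_r+M_r)^2},\qquad z(a,r,f)=v(a)\theta(a,r,f),$$

with $0/0=0$. Then $\sum_f\theta(a,r,f)\le\|q_{a,r}\|_1$. By (2) and the conditions on $W_r$, we get $\sum_{r,f}\theta\le1/80$ and $PW\le\frac45W$.

We first choose $v$ to equal the expected numbers of visits of the chain it defines. On pairs of nonnegative summable sequences, consider the map

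$$(x,m)\mapsto\frac{|x|_1}{(|x|_1+|m|_1)^2}\;x\otimes m.$$

Differentiation shows that it is Lipschitz in $\ell_1$, with constant $1/2$ in $x$ and $3/2$ in $m$. Apply this pointwise with $x_a=v(a)q_{a,r}$ and $m_f=w_r(f)\phi_f$, integrate, and use (2). For two pairs $(v,w)$ and $(v',w')$ we obtain

$$\sum_{a,r,f}W_r|z-z'|(a,r,f)\le\tfrac1{40}\|v-v'\|+2\|w-w'\|.$$

Define

$$T_wv=v_0+vP=v_0+vP_0+\sum_{a,r,f}z(a,r,f)\big(\delta_{\Gamma(a,r,f)}-P_0(a,\cdot)\big).$$

This is nonnegative, and each difference in parentheses that occurs has norm at most $2W_r$. Hence

$$\|T_wv-T_{w'}v'\|\le\tfrac45\|v-v'\|+4\|w-w'\|.$$

So $T_w$ has a unique fixed point $v(w)$. It satisfies

$$v(w)=\sum_{i\ge0}v_0P^i,\qquad\|v(w)\|\le5\|v_0\|,\qquad\|v(w)-v(w')\|\le20\|w-w'\|.$$

It remains to choose $w$. Let

$$\Phi(w,v)=\sum_r\frac{W_r}{\gamma_r}\int\frac{Q_rM_r}{Q_r+M_r}-\|w\|.$$

By (2), $\Phi\le\|v\|/80$, and $\Phi$ is Lipschitz in $v$ with constant $1/80$. It is continuous in $w$ by dominated convergence. Thus $\Psi(w)=\Phi(w,v(w))$ is continuous and bounded above on a complete metric space.

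Ekeland's principle states that, for any such function and any $\epsilon>0$, there is a point $w$ with $\Psi(w')\le\Psi(w)+\epsilon\|w'-w\|$ for all $w'$. Take $\epsilon=1/4$ and $v=v(w)$. The Lipschitz bounds then give

$$\Phi(w',v)\le\Phi(w,v)+\tfrac12\|w'-w\|\qquad\text{for all }w'.\tag{15}$$

The derivative of $\Phi(\cdot,v)$ in the coordinate $w_r(f)$, one-sided at zero, is

$$W_r\Big(\frac{R_r(f)}{\gamma_r}-1\Big),\qquad\text{where }R_r(f)=\int\frac{\phi_fQ_r^2}{(Q_r+M_r)^2}.$$

By (15), $R_r(f)\le3\gamma_r/2$ always, and $R_r(f)\ge\gamma_r/2$ when $w_r(f)>0$. Therefore

$$S_r=\sum_fw_r(f)R_r(f)\phi_f\ge\gamma_rM_r/2.$$

The left side of (3) is thus at most $\int\phi_f\mathbb 1\{M_r<Q_r\}\le4R_r(f)\le6\gamma_r$. □

#### 4.1.2. Proofs of Lemmas 1 and 2

We use the bounded test statistic of Baraud and Birgé (2018). Let $c_0=2^{-10}$.

**Fact 1.** *Given countably many densities $g_i$ and numbers $C_i\ge0$, there is an estimator $\hat g$ such that, for every density $f$ and every $j$,*

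$$E_fe^{c_0nh^2(g_j,\hat g)}\le e^{1+C_j+nh^2(f,g_j)}\sum_ie^{-C_i-c_0nh^2(g_j,g_i)}.$$

*Proof.* Let $\xi_{ji}=(\sqrt{g_i}-\sqrt{g_j})/(\sqrt{g_i}+\sqrt{g_j})$, with $0/0=0$. Put $x=h(g_j,g_i)$ and $y=h(f,g_j)$. Direct expansion gives

$$\int g_j\xi_{ji}=-\frac{x^2}2+\frac14\int(\sqrt{g_i}-\sqrt{g_j})^2\xi_{ji}\le-\frac{x^2}4.$$

Also $\|\sqrt{g_j}\,\xi_{ji}\|_2\le x$ and $\|\sqrt f\,\xi_{ji}\|_2\le x+y$. Hence

$$E_f\xi_{ji}\le-x^2/4+y(2x+y)\le-x^2/8+9y^2,\qquad E_f\xi_{ji}^2\le2x^2+2y^2.$$

Since $e^z\le1+z+z^2$ for $|z|\le1$, it follows that $E_fe^{\xi_{ji}/32}\le\exp(-2c_0x^2+y^2)$.

Define

$$\Xi_j=C_j+\sup_i\Big\{\frac1{32}\sum_{s=1}^n\xi_{ji}(X_s)+c_0nh^2(g_j,g_i)-C_i\Big\}\ge0.$$

Select the first index at which $\Xi$ is within 1 of its infimum. By antisymmetry, $\Xi_j+\Xi_i\ge2c_0nh^2(g_j,g_i)$, so $c_0nh^2(g_j,\hat g)\le\Xi_j+1$. To finish, bound the supremum in $e^{\Xi_j}$ by a sum. □

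For Lemma 1, take a maximal $\sqrt{m_j/n}$-separated subset of $\mathcal F_j$, with all $C_i=0$. A ball of radius $2^q\sqrt{m_j/n}$ contains at most $e^{(q+2)m_j}$ of its points. So the sum in Fact 1 is at most

$$e^{2m_j}+\sum_{q\ge1}\exp\{m_j(q+2-c_04^{q-1})\}\le e^{Km_j}.$$

Apply Fact 1 at the point closest to $f$. The triangle inequality gives

$$E_fe^{c_0nh^2(f,\hat g)/2}\le\exp\{K(m_j+nh^2(f,\mathcal F_j))\}$$

with a universal $K$, and Jensen's inequality gives (1).

For Lemma 2 with $n\ge2$, compute the estimators $g_j$ of Assumption 1 from the first $\lceil n/2\rceil$ observations. Apply Fact 1 conditionally to the other $n'\ge n/3$ observations. Jensen's inequality with exponent $\kappa/4$ and the triangle inequality give

$$E_fe^{c_0\kappa n'h^2(f,\hat g)/8}\le e^{(1+C_j)/4}E_fe^{\kappa n'h^2(f,g_j)/2}.$$

Both assertions follow with $\kappa_1=c_0\kappa/24$. The case $n=1$ is immediate because $h^2\le2$. □

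### 4.2. Proof of Proposition 1

Let $\mathcal N$ be the neighborhood in the hypothesis and let $L_g=\prod_i(g/f_o)(X_i)$. Put

$$U_n=\int e^{\kappa_1nh^2(g,\hat f_n)}L_g\,d\tilde\pi(g),\qquad V_n=\int_{\mathcal N}L_g\,d\tilde\pi(g).$$

Lemma 2 gives $E_{f_o}U_n\le B$. Jensen's and Chebyshev's inequalities give $V_n\ge e^{-2n\varepsilon^2}\tilde\pi(\mathcal N)$ outside probability $1/(n\varepsilon^2)$; this is Lemma 8.1 of Ghosal, Ghosh and van der Vaart (2000). Hence $U_n\le e^{4n\varepsilon^2}V_n$ outside probability $2/(n\varepsilon^2)$.

On this event, some $g\in\mathcal N$ has $\kappa_1h^2(g,\hat f_n)\le4\varepsilon^2$, so $h(f_o,\hat f_n)\le K\varepsilon$. On the same event, $\tilde\pi_n\{g:\kappa_1h^2(g,\hat f_n)>5\varepsilon^2\}\le e^{-n\varepsilon^2}$. □

### 4.3. Proof of Theorem 2

(i) Keep the notation of Step 1, but use only the indices $r=(k,t)$ with $t\ge4$ and $k<2^t$. Apply Lemma 3 with $\mathcal A=\mathcal D$, $P_0=0$, $W=W_r=1$, the family $\{\phi_f:f\in\mathcal D_t\}$, and

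$$\gamma_r=2^{-t},\qquad\Gamma(g,r,f)=f,\qquad q_{g,r}=2^{7t-\eta(g)}\psi_g.$$

By (7), the sum in (2) is at most $\sum_{t\ge4}2^{-41t}<1/80$. Fix $g_j\in\mathcal D\cap\mathcal F_j$, and take $v_0$ positive on $\mathcal D$ with $v_0\ge\sum_je^{-\eta_j}\delta_{g_j}$.

The resulting measure $v$ has mass at most 5. Define

$$\tilde\pi_j=\tfrac15v|_{\mathcal F_j}+\big(1-\tfrac15v(\mathcal F_j)\big)\delta_{g_j},\qquad\pi'=\sum_je^{-2\eta_j}\tilde\pi_j,$$

and let $\tilde\pi$ be $\pi'$ normalized. Its support contains $\mathcal F$. For $g\in\mathcal D$,

$$\tfrac15e^{-2\eta(g)}v(g)\le\pi'(g)\le2^{1-\eta(g)}v(g).$$

Since $v(f)\ge\sum_gv(g)\theta(g,r,f)$, it follows that

$$\int\psi_g\,d\pi'\le2^{1-7t}Q_r,\qquad\int p_g\,d\pi'\ge2^{-4t}S_r.$$

As in Step 5, these bounds give (6) whenever $k<2^t$. Step 6 now applies with the additional requirement $2^T>k$. This multiplies the right side of (14) by at most $K(k+1)\le K\log(3n)$, which proves (i).

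(ii) Let $a=\tilde\pi(\mathcal F_j)$. The sets

$$J_k=\Big\{g:\Big|\int ge_{j+1}\,d\mu-3^{-k}\Big|\le3^{-k-1}\Big\}$$

are disjoint, so $\tilde\pi(J_k)\le1/k$ for infinitely many $k$. For such $k$ take $n=\lfloor\frac129^k\log k\rfloor$.

Let $M'$ be the marginal density of the sample under $\tilde\pi(\cdot\mid\mathcal F_j)$, and let $\Lambda=\prod_{i\le n}(1+3^{-k}e_{j+1}(X_i))$. Then $M''=\Lambda M'$ is a mixture of sample densities of functions $f\in\mathcal F_{j+1}$ with $\theta_{j+1}=3^{-k}$. The full marginal density is at least $aM'$, so

$$\tilde\pi_n(J_k)\le\frac\Lambda a\cdot\frac{\int_{J_k}\prod_ig(X_i)\,d\tilde\pi(g)}{M''}.$$

Under $M''$, the last fraction has mean at most $1/k$, and $E\Lambda=(1+9^{-k})^n\le\sqrt k$. By the Cauchy–Schwarz inequality, $E\sqrt{\tilde\pi_n(J_k)}\le a^{-1/2}k^{-1/4}$. The same bound holds under at least one $f$ in the mixture.

For this $f$ and any $g\notin J_k$, we have $h^2(f,g)\ge\|f-g\|_1^2/4>9^{-k}/36$. Since $(\log\log n)/n\sim2\cdot9^{-k}$, the assertion follows. □

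### 4.4. Proof of Theorem 3

Enlarge the models to

$$\mathcal F_j^+=\{(1-s)g\mu+s\delta_{x_*}:g\text{ a density},\ h^2(g,\mathcal F_j)/4\le s\le1\}.$$

Build $\mathcal Y_k$ only from samples that do not contain $x_*$. Then (4) still holds.

For $f=(1-s)g\mu+s\delta_{x_*}\in\mathcal F_j^+$ we have $h^2(f,g)\le2s$. By Lemma 2 and Jensen's inequality with exponent $1/8$,

$$(1-s)^nE_ge^{\kappa_1nh^2(f,\hat f_n)/16}\le\exp\{-ns+ns/4+\eta_j+ns/2\}\le e^{\eta_j}.$$

So (5) holds for the enlarged models once $\kappa_1$ is replaced by $\kappa_1/16$. The proof of (14) used only (4) and (5), and never required $\|p_f\|_1=1$. It therefore gives a prior satisfying (14) for all $f\in\mathcal F_j^+$.

Given $f_o$ and $j$, take $s=h^2(f_o,\mathcal F_j)/4\le1/2$ and $f=(1-s)f_o\mu+s\delta_{x_*}$. Then

$$p_{f_o}\le e^{10s4^k}p_f\quad\text{on }\mathcal Y_k,\qquad h^2(f_o,\cdot)\le2h^2(f,\cdot)+4s.$$

Thus (14) holds for $f_o$, with $c_1/2$ in place of $c_1$ and right side $K\exp(\eta_j+12s4^k)$. The passage to individual sample sizes in Step 6 completes the proof. □

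### 4.5. Proof of Theorem 4

Let $P_f$ be the law of $(X,Y)$ when the regression function is $f$. Then

$$h^2(P_f,P_g)=2\int\big(1-e^{-(f-g)^2/(8\sigma^2)}\big)\,d\mu_X,\qquad D(P_f\|P_g)=\frac{\|f-g\|_2^2}{2\sigma^2}.$$

On functions bounded by $M$, the metrics $h$ and $\|\cdot\|_2/\sigma$ are therefore equivalent, with constants depending only on $M/\sigma$. In particular, the two closures of $\mathcal F$ agree.

Iterating the covering hypothesis gives that of Lemma 1 with $K'm_j$ in place of $m_j$. By Jensen's inequality, Assumption 1 holds with $m_j$ and with $\kappa$ depending only on $M/\sigma$. Now apply Theorem 1(ii). □

## References

Baraud, Y. and Birgé, L. (2018). Rho-estimators revisited: General theory and applications. *Ann. Statist.* **46**.

Baraud, Y. and Birgé, L. (2020). Robust Bayes-like estimation: Rho-Bayes estimation. *Ann. Statist.* **48**.

Birgé, L. (2006). Model selection via testing: An alternative to (penalized) maximum likelihood estimators. *Ann. Inst. H. Poincaré Probab. Statist.* **42**.

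Devroye, L. and Lugosi, G. (2001). *Combinatorial Methods in Density Estimation*. Springer.

Devroye, L., Mehrabian, A. and Reddad, T. (2018). The total variation distance between high-dimensional Gaussians with the same mean. arXiv:1810.08693.

Ekeland, I. (1974). On the variational principle. *J. Math. Anal. Appl.* **47**.

Gao, C. and Zhou, H. H. (2016). Rate exact Bayesian adaptation with modified block priors. *Ann. Statist.* **44**.

Ghosal, S., Ghosh, J. K. and van der Vaart, A. W. (2000). Convergence rates of posterior distributions. *Ann. Statist.* **28**.

Ghosal, S., Lember, J. and van der Vaart, A. W. (2008). Nonparametric Bayesian model selection and averaging. *Electron. J. Stat.* **2**.

Han, Q. (2021). Oracle posterior contraction rates under hierarchical priors. *Electron. J. Stat.* **15**.

Huang, T.-M. (2004). Convergence rates for posterior distributions and adaptive estimation. *Ann. Statist.* **32**.

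Le Cam, L. (1973). Convergence of estimates under dimensionality restrictions. *Ann. Statist.* **1**.

Li, J. Q. (1999). *Estimation of Mixture Models*. Ph.D. thesis, Yale University.

Shen, X. and Wasserman, L. (2001). Rates of convergence of posterior distributions. *Ann. Statist.* **29**.

van der Pas, S. and Grünwald, P. (2018). Almost the best of three worlds: Risk, consistency and optional stopping for the switch criterion in nested model selection. *Statist. Sinica* **28**.

Vol'berg, A. L. and Konyagin, S. V. (1988). On measures with the doubling condition. *Math. USSR-Izv.* **30**.

Yang, Y. (2005). Can the strengths of AIC and BIC be shared? *Biometrika* **92**.
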